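\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\newcommand{\W}{{\mathbb W}}
\newcommand{\Wb}{{\overline{\mathbb W}}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Fp}{{\mathbf F_p}}

\begin{document}

\title{Cyclic inertia and a linear Frobenius equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Garuti's theorem, which expresses the conductor
of a cyclic cover of degree $p^n$ of curves in characteristic $p$ as a
degree on a compactification of the Witt group $\W_n$. The geometric
assertions are obtained from one local coordinate.

The conductor is computed in an appendix. We replace the
Artin-Schreier-Witt equation by equations $Fz=(1-aX)z$ in power series,
whose ramification groups can be read off a single coefficient of $z$.
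This computation uses no class field theory, no estimate of the Witt
addition polynomials and no induction on $n$.
\end{abstract}

\maketitle

Let $k$ be a perfect field of characteristic $p>0$ and let $f:C\to D$ be a
Galois cover, with group $G$, of smooth connected curves (or germs of
curves) over $k$. Suppose that $f$ is totally ramified at a point $y_0$
above $x_0\in D(k)$, and choose a uniformizer $t$ at $y_0$. For real
$r\geq0$, the ramification groups and Herbrand's function are given by
(\cite{CL}, chap.~IV)
$$
G_r=\{\sigma\in G\,|\ v_{y_0}(\sigma t-t)\geq r+1\},\qquad
\varphi(r)=\int_0^r\frac{dx}{(G_0:G_x)},
$$
and the upper numbering by $G^{\varphi(r)}=G_r$. If $m(f)$ is the largest
$w$ with $G^w\neq1$, the conductor is
$$
\mathrm{cond}\,(C/D,y_0)=m(f)+1.
$$
These notions depend only on the extension of completed local fields.

\bigskip

Cyclic covers of degree $p^n$ are described by the group $\W_n$ of Witt
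vectors of length $n$. We shall use the following standard facts about it
(\cite{witt}; \cite{CL}, chap.~II, \S6).
The phantom components
$\Phi_j(\underline Y)=\sum_{i\leq j}p^iY_i^{p^{j-i}}$ are additive, and
over a torsion-free ring they determine $\underline Y$.
The component of index $j$ of $\underline Y'-\underline Y$ is $Y'_j-Y_j$
plus an integral polynomial in the earlier variables, which is isobaric of
weight $p^j$ when $Y_i$ and $Y_i'$ have weight $p^i$.
Finally, if $F$ raises each component to the $p$-th power, then
$F-1:\W_n\to\W_n$ is an \'etale Galois cover over $\Fp$ with group
$\W_n(\Fp)=\mathbf Z/p^n\mathbf Z$.

\bigskip

In \cite{gar}, Garuti introduced a smooth projective rational variety
$\Wb_n$ over $\Fp$ and a line bundle $\OO_{\Wb_n}(1)$ with two properties,
both of which are proved again below:
\begin{enumerate}
\item $\W_n$ is the complement in $\Wb_n$ of the divisor $B_n$ of a
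section of $\OO_{\Wb_n}(1)$, and the support of $B_n$ has normal crossings.
\item $F-1$ is the restriction of a finite cyclic cover
$\mathbf\Psi_n:\Wb_n\to\Wb_n$ whose branch locus is the support of $B_n$.
\end{enumerate}

As in \cite{gar}, the functions defining our cover are taken to be regular
outside $x_0$. For the resulting map $\underline u$, we write
$\deg\underline u^\ast\OO_{\Wb_n}(1)$ for the degree of the divisor
$\underline u^\ast B_n$, which is supported at $x_0$. This is the usual
degree when $D$ is projective.

\begin{thm}[Garuti]
\label{main}
Let $f:C\to D$ be cyclic of degree $p^n$ and totally ramified at $y_0$,
above $x_0\in D(k)$. Suppose that $k(C)/k(D)$ is given by
$F\underline Y-\underline Y=\underline u$, where
$\underline u=(u_0,\dots,u_{n-1})$ and $u_i$ has at $x_0$ a pole of order
$\nu_i$ prime to $p$.

Then $\underline u$ defines a morphism $D\to\Wb_n\times k$, the curve $C$
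is the normalization of the pull-back of $\mathbf\Psi_n$ by this morphism,
and
$$
\mathrm{cond}\,(C/D,y_0)-1=\deg\underline u^\ast\OO_{\Wb_n}(1)
=\max_{0\leq i\leq n-1}\{p^{n-1-i}\nu_i\}.
$$
\end{thm}

The proof also allows some of the $u_i$ with $i>0$ to be regular at $x_0$;
for these we put $\nu_i=0$.

The difficult part of the theorem is the value of the conductor, which
goes back to Schmid \cite{schmid} when $k$ is finite. The simplest earlier
proof of it that we know is that of Elder and Keating \cite{EK}. Our main
simplification concerns this part. It is given in the appendix, which does
not depend on the geometry and is preceded by an account of what it owes
to earlier work.

\bigskip
\bigskip

The varieties are those of \cite{gar}. It is convenient to start the
recursion at $n=0$, so that the first step produces
$(\mathbf P^1,\OO_{\mathbf P^1}(1))$.

\begin{defn}
Let $\Wb_0=\mathrm{Spec}\,\Fp$, with $\OO_{\Wb_0}(1)$ trivial. For
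$n\geq0$, let
$$
\mathbf r:\Wb_{n+1}=\mathbf P\bigl(\OO_{\Wb_n}\oplus\OO_{\Wb_n}(p)\bigr)
\longrightarrow\Wb_n
$$
and let $\OO_{\Wb_{n+1}}(1)$ be the tautological quotient line bundle.
\end{defn}

As an iterated $\mathbf P^1$-bundle, $\Wb_n$ is smooth, projective and
rational. We construct the boundary and the coordinates together, starting
from $B_0=0$. Given $B_n$, identify $\OO_{\Wb_n}(p)$ with $\OO(pB_n)$. The
sections $(1,0)$ and $(0,1)$ of $\OO\oplus\OO(pB_n)$ give two sections of
$\OO_{\Wb_{n+1}}(1)$. Let $Y_n$ be the first divided by the second, and let
$B_{n+1}$ be the divisor of the second.

If $b$ is an equation of $B_n$ on an open set $U$, then $(1,0)$ and
$(0,b^{-p})$ form a basis over $U$. Hence $\mathbf r^{-1}(U)$ is the
projective line $\mathbf P^1_U$ with coordinate
\begin{equation}
\label{eta}
\eta=b^pY_n,
\end{equation}
and, if $\Sigma_{n+1}$ denotes the section $\eta=\infty$,
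\begin{equation}
\label{bord}
B_{n+1}=\Sigma_{n+1}+p\,\mathbf r^\ast B_n .
\end{equation}
By induction, the support of $B_n$ has normal crossings and its complement
is $\mathrm{Spec}\,\Fp[Y_0,\dots,Y_{n-1}]=\W_n$. This is the first of the
two properties.

\begin{prop}
\label{psi}
The isogeny $F-1$ extends to a finite morphism
$\mathbf\Psi_n:\Wb_n\to\Wb_n$ such that $\mathbf\Psi_n^\ast E=pE$ for each
irreducible component $E$ of $B_n$. It is a cyclic cover of degree $p^n$,
branched exactly along $B_n$.
\end{prop}

\noindent
Proof: There is nothing to do for $n=0$. Suppose that $\mathbf\Psi_n$ has
been constructed. The last component of $F\underline Y-\underline Y$ on
$\W_{n+1}$ is
$$
Y_n^p-Y_n+Q(Y_0,\dots,Y_{n-1}),
$$
where the monomials of $Q$ have weight at most $p^{n+1}$. Omitting
pull-backs by $\mathbf r$, we have $\mathrm{div}(Y_i)\geq-B_{i+1}$ by
definition, and $B_n\geq p^{n-1-i}B_{i+1}$ for $i<n$ by (\ref{bord}). A
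monomial of weight $w$ therefore has divisor at least $-wp^{1-n}B_n$ on
$\Wb_n$. So $Q$ is a section of $\OO(p^2B_n)$.

Choose equations $b$ and $b'$ of $B_n$ near a point of $\Wb_n$ and near its
image under $\mathbf\Psi_n$, respectively. On a small neighborhood $U$ of
the point, $\mathbf\Psi_n^\ast b'=\varepsilon b^p$ with $\varepsilon$ a
unit. The coordinate $\eta'=b'^{\,p}Y_n$ of the target thus pulls back to
$$
(F-1)^\ast\eta'
=\varepsilon^p\bigl(\eta^p-b^{p^2-p}\eta+b^{p^2}Q\bigr).
$$
This is a polynomial of degree $p$ in $\eta$, with coefficients regular on
$U$ and invertible leading coefficient. It defines a finite morphism
$\mathbf P^1_U\to\mathbf P^1_U$ which pulls $\infty$ back to
$p\cdot\infty$. These morphisms agree generically, so they glue to a finite
morphism from $\Wb_{n+1}$ to the pull-back of the bundle $\Wb_{n+1}$ by
$\mathbf\Psi_n$. Composing with the finite projection to $\Wb_{n+1}$ gives
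$\mathbf\Psi_{n+1}$. It satisfies
$\mathbf r\circ\mathbf\Psi_{n+1}=\mathbf\Psi_n\circ\mathbf r$ and
$\mathbf\Psi_{n+1}^\ast\Sigma_{n+1}=p\,\Sigma_{n+1}$, which proves the
first assertion.

Being finite with normal source, $\mathbf\Psi_n$ is the normalization of
$\Wb_n$ in the function field extension defined by $F-1$. It is therefore a
Galois cover with group $\mathbf Z/p^n\mathbf Z$. It is \'etale over $\W_n$
and ramified along every $E$.\qed

\bigskip

Now let $f$ and $\underline u$ be as in Theorem~\ref{main}. Since $D$ is a
smooth curve and $\Wb_n$ is projective, $\underline u$ extends across
$x_0$. The pull-back $D\times_{\Wb_n}\Wb_n$ of $\mathbf\Psi_n$ is finite
and flat over $D$, because a finite surjection of smooth varieties is flat.
Its generic fibre is the scheme $F\underline Y-\underline Y=\underline u$,
that is, $\mathrm{Spec}\,k(C)$. Hence it is integral, with
normalization~$C$.

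\begin{lemma}
\label{degree}
The divisor $\underline u^\ast B_n$ has degree
$M=\max_{0\leq i\leq n-1}\{p^{n-1-i}\nu_i\}$.
\end{lemma}

\noindent
Proof: Let $M_j$ be the multiplicity of $x_0$ in the pull-back of $B_j$ by
$(u_0,\dots,u_{j-1})$, so that $M_0=0$. By (\ref{eta}), the pull-back of
$\Sigma_{j+1}$ is, near $x_0$, the polar divisor of $b^pu_j$, where $b$
vanishes to order $M_j$. Then (\ref{bord}) gives
$$
M_{j+1}=\max\{0,\nu_j-pM_j\}+pM_j=\max\{pM_j,\nu_j\},
$$
whence $M_n=M$.\qed

\bigskip

It remains to prove that $m(f)=M$. For finite $k$, class field theory gives
this equality: see Schmid \cite{schmid}, Kanesaka and Sekiguchi \cite{KS},
and Thomas \cite{tho}. Brylinski \cite{bry} uses higher class field theory.
Garuti's direct proof brings the equation of the top layer of the cover to
standard form, through a long analysis of the monomials in the Witt
addition polynomials.

The proof of Elder and Keating \cite{EK} is much shorter. They split off
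the vector $(u_0,0,\dots,0)$ and find a vector of length $n-1$ describing
its character over the first layer of the extension. They determine the
dominant monomial in each of its components, apply the theorem inductively
over that layer, and convert the breaks from upper to lower numbering and
back.

We keep one idea from \cite{EK}: the character is a sum of characters whose
last breaks differ, so no cancellation can occur. The other steps are
replaced by a direct computation in the tower
$z_j^p-z_j=-az_{j-1}$. This tower is larger than the cyclic extension we
need, but all its equations are already in standard form.

The objects involved are classical. The passage from power series to Witt
vectors (Lemma~\ref{proj}) is the projection from big to $p$-typical Witt
vectors (\cite{lang}, chap.~VI, exercises 46 ff.); Witt vectors are also
represented by power series in \cite{KS}. The equation $Fz=(1-aX)z$
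describes a pull-back of the Lang torsor of the big Witt group, which is
used by Katz \cite{katz}. For $a=1/T$, the tower is the wild part of the
$T$-power cyclotomic tower of Carlitz and Hayes \cite{hayes}, whose
ramification is well known, and Proposition~\ref{tower} is proved on the
model of the cyclotomic computation in \cite{CL}, chap.~IV, \S4. Our
contribution is to combine them into a direct proof of the conductor
formula. Both statements are proved in full.

\bigskip
\bigskip

\appendix

\noindent
{\bf Appendix: The conductor by means of power series.}

\bigskip

Let $K$ be the completion of $k(D)$ at $x_0$, let $K^s$ be a separable
closure, and extend the normalized valuation $v$ of $K$ to $K^s$. The upper
numbering is compatible with quotients (\cite{CL}, chap.~IV, prop.~14).
Hence $\Gamma=\mathrm{Gal}(K^s/K)$ has subgroups $\Gamma^w$ whose image in
every finite Galois quotient $H$ is $H^w$.

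For a commutative ring $R$, let $\Lambda(R)$ be the multiplicative group
$1+XR[[X]]$. Solving for one coefficient at a time, we can write each
$g\in\Lambda(R)$ uniquely as $\prod_{d\geq1}(1-c_dX^d)$ with $c_d\in R$.
Put
$$
\pi(g)=(c_1,c_p,\dots,c_{p^{n-1}})\in\W_n(R).
$$
This map is functorial in $R$.

\begin{lemma}
\label{proj}
For $g,h\in\Lambda(R)$, we have $\pi(gh)=\pi(g)+\pi(h)$.
\end{lemma}

\noindent
Proof: By functoriality we may assume that $R$ is torsion-free and compare
phantom components. Now $\Phi_j(\pi(g))$ is the coefficient of $X^{p^j}$ in
$-Xg'/g=\sum_{d,r\geq1}d\,c_d^{\,r}X^{dr}$, and the logarithmic derivative
takes products to sums.\qed

\bigskip

Let $F$ and $\Gamma$ act on $\Lambda(K^s)$ through the coefficients; both
commute with $\pi$. For $a\in K$, consider the equation $Fz=(1-aX)z$ in the
unknown $z=\sum z_jX^j\in\Lambda(K^s)$. It reads
\begin{equation}
\label{rec}
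z_0=1,\qquad z_j^p-z_j=-az_{j-1}\quad(j\geq1),
\end{equation}
so it has a solution. For $\sigma\in\Gamma$, the quotient
$\rho(\sigma)=\sigma(z)/z$ is fixed by $F$. We thus obtain a homomorphism
$\rho:\Gamma\to\Lambda(\Fp)$. Write $\Lambda_j=1+X^j\Fp[[X]]$ for $j\geq1$.

\begin{prop}
\label{tower}
Suppose that $a$ has a pole of order $\nu$ prime to $p$, or that $a$ is
integral and $\nu=0$. For every integer $N\geq0$ and every real $w>0$,
$$
\rho(\Gamma^w)\subset\Lambda_{N+1}\quad\Longleftrightarrow\quad w>N\nu .
$$
\end{prop}

\noindent
Proof: The field fixed by $\rho^{-1}(\Lambda_{N+1})$ is
$L=K(z_1,\dots,z_N)$. So $L/K$ is Galois, and $\rho$ embeds its group $H$
in $\Lambda_1/\Lambda_{N+1}$, which has order $p^N$. If $N\nu=0$, then
$L/K$ is unramified by (\ref{rec}) and both sides hold. Otherwise, we must
show that the last upper break of $H$ is $N\nu$.

By (\ref{rec}), $p\,v(z_j)=v(z_{j-1})-\nu$, so that
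$$
v(z_j)=-\nu\,(p^{-1}+\dots+p^{-j}).
$$
In particular, $v(z_N)$ has denominator exactly $p^N$. Hence $L/K$ is
totally ramified of degree $p^N$, and $H=\Lambda_1/\Lambda_{N+1}$. Write
$L=k((t))$, with valuation $v_L=p^Nv$, and put $e_j=\nu(p^j-1)/(p-1)$. The
last formula becomes
$$
v_L(z_{N-j})=e_j-e_N\qquad(0\leq j\leq N).
$$

Let $\sigma\in H$ be the class of $1+cX^j+\cdots$, with $c\neq0$ and
$1\leq j\leq N$. We compute $v_L(\sigma z_N-z_N)$ in two ways. First,
$\sigma z_N-z_N$ is $cz_{N-j}$ plus an $\Fp$-linear combination of the
$z_h$ with $h<N-j$. These have larger valuation, so
$$
v_L(\sigma z_N-z_N)=e_j-e_N .
$$
Second, as $\sigma$ has $p$-power order,
$\sigma t=t(1+\gamma t^e+\cdots)$ for some $e\geq1$ and
$\gamma\in k^\times$. Then $\sigma(t^r)-t^r=r\gamma t^{r+e}+\cdots$ for all
$r\in\mathbf Z$. Since $v_L(z_N)=-e_N$ is prime to $p$, expanding $z_N$ in
powers of $t$ gives
$$
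v_L(\sigma z_N-z_N)=e-e_N .
$$

Therefore $e=e_j$. It follows that the last lower break is $e_N$, and that
$H_r=\Lambda_j/\Lambda_{N+1}$ has index $p^{j-1}$ for $e_{j-1}<r\leq e_j$.
The last upper break is then
$$
\varphi_{L/K}(e_N)=\sum_{j=1}^N\frac{e_j-e_{j-1}}{p^{j-1}}=N\nu ,
$$
as required.\qed

\bigskip

\noindent
\textbf{End of the proof of Theorem \ref{main}.}
Let $z^{(i)}$ and $\rho_i$ be the series and the homomorphism attached to
$a=u_i$, and put
$$
\underline y=\pi\Bigl(\,\prod_{i=0}^{n-1}z^{(i)}(X^{p^i})\Bigr)
\in\W_n(K^s).
$$
By Lemma~\ref{proj},
$$
F\underline y-\underline y
=\pi\Bigl(\,\prod_{i=0}^{n-1}(1-u_iX^{p^i})\Bigr)=\underline u .
$$
So $K(\underline y)$ is the completion of $k(C)$ at $y_0$, and $G^w=1$ if
and only if the character $\chi(\sigma)=\sigma\underline y-\underline y$
vanishes on $\Gamma^w$. By the same lemma,
$$
\chi=\chi_0+\dots+\chi_{n-1},\qquad
\chi_i(\sigma)=\pi\bigl(\rho_i(\sigma)(X^{p^i})\bigr).
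$$

Put $N_i=p^{n-1-i}$. If $\rho_i(\sigma)=1-cX^{N_i}+\cdots$, with $c\in\Fp$
possibly zero, then $\chi_i(\sigma)=(0,\dots,0,c)$ by the definition of
$\pi$. Proposition~\ref{tower} therefore shows that $\chi_i$ vanishes on
$\Gamma^w$ for $w>N_i\nu_i$. Hence $\chi$ vanishes on $\Gamma^w$ for
$w>M=\max_i N_i\nu_i$.

The nonzero numbers $N_i\nu_i$ have distinct $p$-adic valuations, so
$M=N_i\nu_i$ for exactly one $i$, and $\chi=\chi_i$ on $\Gamma^M$. By
Proposition~\ref{tower} with $N=N_i-1$ and $N=N_i$, the group
$\rho_i(\Gamma^M)$ lies in $\Lambda_{N_i}$ but not in $\Lambda_{N_i+1}$.
Thus $\chi$ does not vanish on $\Gamma^M$, and $m(f)=M$. Together with
Lemma~\ref{degree}, this proves the theorem.\qed

\end{document}
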